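# A weak solution to a perturbed one-Laplace system with the Uhlenbeck structure need not be continuously differentiable

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that spherical symmetry and strict convexity of an energy density do not imply continuous differentiability of vector-valued minimizers. To the density of the one-Laplacian plus the $p$-Laplacian we add a convex function of $|Du|$ that is smooth except at one value. In every dimension $n\ge 12$ we obtain a Lipschitz solution that is not differentiable at the vertex of a conical facet. The added term may be a gradient constraint. In large dimensions it may also be of class $C^{1,\beta}$, for any prescribed $\beta<1$. This is sharp: we prove that Lipschitz solutions are $C^1$ in all dimensions when the added term is of class $C^{1,1}$.

## 1 Introduction

This paper is concerned with the very singular elliptic system

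$$-b\Delta_1u-\Delta_pu-\operatorname{div}\Big(h'(|Du|)\frac{Du}{|Du|}\Big)=0\quad\text{in }\Omega\subset\mathbb R^n \tag{1.1}$$

for a map $u\colon\Omega\to\mathbb R^N$. Here $b>0$, $1<p<\infty$, $\Delta_su=\operatorname{div}(|Du|^{s-2}Du)$, and $|Du|$ is the Frobenius norm. The function $h$ is convex and non-decreasing on $[0,\infty)$, and vanishes near $0$. The system is the Euler–Lagrange system of $\int E(Du)\,dx$, where

$$E(\xi)=e(|\xi|),\qquad e(\sigma)=b\sigma+\frac{\sigma^p}{p}+h(\sigma). \tag{1.2}$$

For any convex non-decreasing profile $e$, we call a locally Lipschitz map $u$ a *weak solution* if there is a locally bounded matrix field $S$, the *stress*, such that

$$S\in\partial E(Du)\ \text{ a.e.},\qquad \operatorname{div}S=0\ \text{ in the sense of distributions}. \tag{1.3}$$

Where $Du\neq0$, the inclusion means that $S=G\,Du/|Du|$ with $G\in\partial e(|Du|)$. On the facet $\{Du=0\}$ it means that $|S|\le e'(0+)$. By the subgradient inequality, a weak solution minimizes the energy for its own boundary values on every ball. It is the only minimizer when $e$ is strictly convex, as in (1.2).

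Vector-valued minimizers can be singular even for smooth uniformly convex densities [14, 13, 16]. The standard hypothesis that rules this out is that $E$ depends only on $|\xi|$, which is called the Uhlenbeck structure after [19]. Tsubouchi [17] proved that this structure yields $C^1$-regularity even in the presence of the one-Laplacian. His result covers $h=0$, and more generally $p$-Laplace-type profiles whose second derivative is locally Hölder continuous on $(0,\infty)$. So a corner of the profile at the origin does no harm.

It is then natural to ask whether spherical symmetry and strict convexity suffice by themselves. We show that they do not, and we find the exact smoothness of the profile, on the Hölder scale, that is needed.

### 1.1 Our strategy

We first state the result in a fixed dimension.

**Theorem 1.1.** *Let $n\ge12$, $N\ge5$, $b>0$ and $1<p<\infty$. There is a convex non-decreasing $h\in C^{1,1/2}([0,\infty))$, vanishing near $0$ and smooth except at one point, for which (1.1) has a Lipschitz weak solution in $\mathbb R^n$ that is not differentiable at the origin.*

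*The same conclusion holds for $h(\sigma)=K(\sigma-\tau)_+$ and for the constraint $|Du|\le\tau$, provided that $\tau>0$ is small and then $K$ is large.*

The following informal picture explains the construction. For a smooth solution, $|Du|^2$ is a subsolution of a scalar equation with coefficient matrix

$$\mathcal C=\frac{e'(|Du|)}{|Du|}(\mathrm{id}_n-P)+e''(|Du|)P,\qquad P=\frac{Du^{\top}Du}{|Du|^2}. \tag{1.4}$$

If $u$ is one-homogeneous, then $|Du|$ attains its maximum along a ray, and the strong maximum principle normally forces $u$ to be linear. This argument uses ellipticity only near the largest value of $|Du|$. If $e''$ is unbounded there, the diffusion acts mainly along the range of $P$.

We write $\mathbb R^n=\mathbb R^k\times\mathbb R^l\ni(x,y)$, and arrange that $u$ is close to a multiple of $x$ near the plane $\{y=0\}$. The diffusion is then parallel to this plane. For $k\ge3$, the modulus of the stress can behave like

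$$G_0-c\,(|y|/|x|)^{k-2},$$

which is harmonic in $x$ and maximal on the plane. The maximum principle therefore gives no contradiction.

This local solution carries a flux away from the plane, and the flux has to be absorbed somewhere. The one-Laplacian does this. On a facet the stress is restricted only by $|S|\le b$, so it can turn the flux into the radial direction. Our solution vanishes on a cone around $\{x=0\}$, and we join this cone to the plane by solving ordinary differential equations.

### 1.2 Mathematical models and comparisons with related works

The density (1.2) with $h=0$ and $p=2$ arises for Bingham fluids [5]. Gradient constraints arise in elastic–plastic torsion, whose scalar regularity theory goes back to Brezis–Stampacchia [2]. Safdari [15] proved regularity for a class of vector-valued constrained problems that reduce to scalar ones. Theorem 1.1 gives a constrained vector-valued problem in which $C^1$-regularity fails although the Lagrange multiplier is bounded.

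Everywhere regularity under the Uhlenbeck structure is known for power growth [19] and for Orlicz growth [4], and gradient bounds are known under very general growth [11]. For densities that vanish on a ball, Bögelein–Duzaar–Giova–Passarelli di Napoli [1] proved continuity of truncated gradients, which is the method adapted in [17]. In [18], Hölder continuity of $e''$ is relaxed to continuity. Our $C^{1,\beta}$ profiles satisfy the ellipticity assumption of [17] and its growth assumption on the first derivative. Only the assumptions on the second derivative fail, and only near one value.

Whether Lipschitz minimizers of strictly convex functionals are $C^1$ has been studied mostly for scalar problems. De Silva–Savin [3] gave positive results in the plane. Lamy–Tione [9] proved $C^1$-regularity in the plane for a wide class of radial densities that may degenerate on circles. Mooney [12] found a singular scalar minimizer in $\mathbb R^4$, for a density that is not radial. To our knowledge, ours are the first Lipschitz minimizers that fail to be $C^1$ for a real-valued strictly convex density depending only on $|Du|$.

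We borrow several ideas.

- Equivariant homogeneous maps, with a density fitted to the map, are used in [14, 16, 13].
- Our stress in the facet is a version of Lawlor's vanishing calibration [10].
- Section 4 uses the usual alternative between a degenerate and a non-degenerate case, with a truncation as in [1, 17], and a blow-up argument in the manner of Evans [6].

### 1.3 Our generalized results and outline of the paper

For integers $k\ge3$ and $l\ge2$, put $n=k+l$ and

$$J(\phi)=\cos^{k-1}\phi\,\sin^{l-1}\phi,\qquad \Phi=\frac{\pi}{2\sqrt{k-1}},\qquad d=\frac{\pi}{2(n-1)}.$$

We call $(k,l)$ *admissible* if

$$\Phi+d<\pi/2\quad\text{and}\quad J(\Phi+d)>J(\Phi). \tag{1.5}$$

For each $k\ge3$ this holds for all large $l$, because $J$ is increasing while $\tan^2\phi<(l-1)/(k-1)$.

The pair $(5,7)$ is admissible. Indeed, in this case $\Phi=\pi/4$, and with $s=\sin(\pi/11)\in(0,0.3)$ we have

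$$\frac{J(\Phi+d)}{J(\Phi)}=(1-s^2)^2(1+s)\ge1+s(1-2s-2s^2)>1 .$$

**Theorem 1.2.** *Let $b>0$ and $1<p<\infty$, let $(k,l)$ be admissible, and put $n=k+l$, $N=k$. There is $\tau_0\in(0,\infty]$ such that the following hold for every $\tau\in(0,\tau_0)$.*

*(a) There are $K_0<\infty$ and a map $u$ that is a weak solution of (1.1) in $\mathbb R^n$ with $h(\sigma)=K(\sigma-\tau)_+$, for every $K\in[K_0,\infty]$. Here $K=\infty$ stands for the constraint $|Du|\le\tau$.*

*(b) For every $0<\beta<1-2/k$ there are a convex $h\in C^{1,\beta}([0,\infty))$ and a weak solution $u$ of (1.1) in $\mathbb R^n$. The function $h$ vanishes on $[0,\tau]$, is smooth on $[0,v_0)$ for some $v_0>\tau$, and is affine on $[v_0,\infty)$.*

*In both cases $u$ is Lipschitz, one-homogeneous and $C^1$ in $\mathbb R^n\setminus\{0\}$. It vanishes on an open cone and satisfies $u(x,0)=cx$ with $c>0$. In particular, $u$ is not differentiable at $0$.*

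*For fixed $b,p,k$, one can take $\tau_0\to\infty$ as $l\to\infty$.*

Thus $N=3$ suffices in large dimensions, and every prescribed level $\tau$ occurs. The next theorem is the converse. It requires no continuity of $e''$ and no particular behaviour of $e$ at the origin.

**Theorem 1.3.** *Let $n\ge2$ and $N\ge1$. Let $e\colon[0,\infty)\to\mathbb R$ be convex and non-decreasing, and assume that $e'$ is locally bi-Lipschitz on $(0,\infty)$. Then every weak solution in the sense of (1.3) is continuously differentiable.*

If $h'$ is Lipschitz, Theorem 1.3 applies to (1.2). If $\beta<1$, Theorem 1.2(b) applies with $k>2/(1-\beta)$. This gives the exact threshold.

**Corollary 1.4.** *Fix $b>0$, $1<p<\infty$ and $0<\beta\le1$. Weak solutions of (1.1) are $C^1$ for all $n$, $N$ and all $h\in C^{1,\beta}$ if and only if $\beta=1$.*

We do not claim that $12$ is the least possible dimension. We also do not know whether singular solutions exist when the profile has no corner at the origin. Hölder continuity of $Du$ across facets for $h=0$ is a different question, which is not settled here.

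Section 2 reduces the problem to ordinary differential equations and constructs the stress in the facet. Section 3 solves these equations and proves Theorems 1.1 and 1.2. Section 4 proves Theorem 1.3 and is independent of Sections 2 and 3.

## 2 Reduction to ordinary differential equations

The aim of this section is Proposition 2.2, which turns a solution of a first order system into a weak solution in $\mathbb R^n$.

### 2.1 Notations

Fix an admissible pair $(k,l)$. For $(x,y)\in\mathbb R^k\times\mathbb R^l$, write $|x|=\rho\cos\phi$ and $|y|=\rho\sin\phi$. Put

$$\omega=x/|x|,\qquad \nu_\rho=\nabla\rho,\qquad \nu_\phi=\rho\nabla\phi,\qquad \Pi=|x|D\omega .$$

The $k\times n$ matrices $\omega\otimes\nu_\rho$, $\omega\otimes\nu_\phi$ and $\Pi$ are mutually orthogonal, with squared norms $1$, $1$ and $k-1$. A prime on a function of $\phi$ denotes $d/d\phi$. We use the functions

$$T=\tan\phi,\qquad H=\frac{J'}{J}=\frac{l-1}{T}-(k-1)T,\qquad m=\sqrt{k+(k-1)T^2}.$$

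They satisfy

$$mm'=(k-1)T(1+T^2),\qquad m^2+TH=n-1. \tag{2.1}$$

For $u=\rho\,a(\phi)\,\omega$ we have

$$Du=a\,\omega\otimes\nu_\rho+a'\,\omega\otimes\nu_\phi+\frac{a}{\cos\phi}\Pi,\qquad |Du|^2=a'^2+m^2a^2. \tag{2.2}$$

Now let $S=S_1\,\omega\otimes\nu_\rho+S_2\,\omega\otimes\nu_\phi+S_3\Pi$, with coefficients depending only on $\phi$. The map $\omega$ is constant along $\nu_\rho$ and $\nu_\phi$, and $\operatorname{div}\Pi=-(k-1)\omega/|x|$. Hence

$$\rho\operatorname{div}S=\Big[\frac{(JS_2)'}{J}+(n-1)S_1-\frac{k-1}{\cos\phi}S_3\Big]\omega. \tag{2.3}$$

The facet will be $\{\phi\ge\phi_1\}$. By (1.5) and continuity, we can fix $\phi_1$ with

$$\Phi<\phi_1<\pi/2-d,\qquad J(\phi_1+d)>J(\phi_1).$$

For large $l$ we take $\phi_1=(\Phi+\pi/2)/2$, which does not depend on $l$. Since $H$ is strictly decreasing,

$$H>0\ \text{ on }(0,\phi_1],\qquad J\ge J(\phi_1)\ \text{ on }[\phi_1,\phi_1+d]. \tag{2.4}$$

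### 2.2 A first order system

Our unknowns are $z=-a'/a$, $v=|Du|$ and $G=|S|$. We abbreviate

$$w=z-T,\qquad L=\frac{(k-1)(1+T^2)}{z},\qquad R=\frac wz\,(H+L).$$

The case $w\equiv0$ corresponds to the linear maps $u=cx$.

**Lemma 2.1.** *Let $z,v,G$ be positive $C^1$ functions on a subinterval of $(0,\pi/2)$ that satisfy*

$$z'=z^2+m^2-\frac{mm'}{z}+\frac{z^2+m^2}{z}\,\frac{v'}{v}, \tag{2.5}$$

$$\frac{G'}{G}+\frac{m^2}{z^2}\,\frac{v'}{v}=-R. \tag{2.6}$$

*Put $a=v/\sqrt{z^2+m^2}$ and $u=\rho a\omega$. Then $a'=-za$, $|Du|=v$, and $S=(G/v)Du$ is divergence free. Moreover, the flux $Q=-S_2=Gz/\sqrt{z^2+m^2}$ satisfies*

$$\frac{Q'}{Q}=-H+\frac{n-1-(k-1)(1+T^2)}{z}. \tag{2.7}$$

*Proof.* Equation (2.5) says that $zz'+mm'=(z^2+m^2)(z+v'/v)$. This gives $a'=-za$, and then $|Du|=v$ by (2.2).

Since $Q=Gza/v$, equations (2.5) and (2.6) yield

$$\frac{Q'}Q=\frac{G'}G+\frac{z'}z-z-\frac{v'}v=-R+\frac{m^2}{z}-\frac{mm'}{z^2}.$$

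Insert $R=H+L-TH/z-mm'/z^2$ and use (2.1) to obtain (2.7).

The coefficients of $S$ are $(S_1,S_2,S_3)=(Q/z,\,-Q,\,Q/(z\cos\phi))$. By (2.3), equation (2.7) is therefore equivalent to $\operatorname{div}S=0$. ∎

We close the system by the relation

$$(v^{p-1})'=\chi\,G', \tag{2.8}$$

where $\chi=\chi(\phi,G)\in[0,1]$ is at our disposal. The choice $\chi=1$ gives the unperturbed law $G=b+v^{p-1}$, up to an additive constant. The choice $\chi=0$ keeps $v$ constant, which corresponds to a corner of the profile.

Put

$$\Lambda=\frac{\chi\,m^2G}{(p-1)z^2v^{p-1}},\qquad \lambda=\frac{\Lambda}{1+\Lambda}.$$

We have the identity $z^2+m^2-mm'/z-T'=w(z+T+L)$. So (2.5), (2.6) and (2.8) are equivalent to

$$\frac{G'}{G}=-(1-\lambda)R,\qquad \frac{v'}{v}=-\lambda\frac{z^2}{m^2}R,\qquad w'=w\Big[z+T+L-\lambda\Big(1+\frac{z^2}{m^2}\Big)(H+L)\Big]. \tag{2.9}$$

We always solve (2.9) in the direction of decreasing $\phi$. The last equation preserves the inequality $w>0$. On $(0,\phi_1)$ we then have $R>0$ by (2.4). Thus $G$ is strictly decreasing in $\phi$, and $v$ is non-increasing. Moreover, $v'<0$ wherever $\chi>0$.

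### 2.3 The stress in the facet

**Proposition 2.2.** *Let $z,v,G$ be positive, continuous and piecewise $C^1$ on $(0,\phi_1)$, and let them satisfy (2.5) and (2.6). Assume that*

*(i) $z\to\infty$, $v\to0$ and $G\to b$ as $\phi\uparrow\phi_1$;*

*(ii) $z\to0$, $v\to v_0\in(0,\infty)$ and $G\to G_0<\infty$ as $\phi\downarrow0$.*

*Let $e$ be convex and non-decreasing, with $e'(0+)=b$ and $G(\phi)\in\partial e(v(\phi))$ on $(0,\phi_1)$. Define $u$ as in Lemma 2.1 for $\phi<\phi_1$, and put $u=0$ for $\phi\ge\phi_1$.*

*Then $u$ extends to a one-homogeneous Lipschitz weak solution in $\mathbb R^n$. It is $C^1$ outside the origin, and $u(x,0)=v_0x/\sqrt k$.*

*Proof.* By (i), both $a$ and $a'$ tend to $0$ as $\phi\uparrow\phi_1$. By (ii), we have $a\to v_0/\sqrt k$ and $a'\to0$ as $\phi\downarrow0$. So by (2.2), $Du$ tends to $(v_0/\sqrt k)(\mathrm{id}_k,0)$ as $\phi\downarrow0$. This proves the assertions on the regularity of $u$.

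For $\phi<\phi_1$, take $S=(G/v)Du$. For $\phi_1<\phi<\phi_1+d$, put $t=(n-1)(\phi-\phi_1)\in(0,\pi/2)$ and

$$(S_1,S_2,S_3)=-b\,\frac{J(\phi_1)}{J(\phi)}\,(\sin t,\ \cos t,\ 0).$$

For $\phi\ge\phi_1+d$, take $S=0$.

By (2.4), we have $|S|\le b$ on the facet. Hence $S$ is bounded and $S\in\partial E(Du)$ a.e.

By Lemma 2.1 and (2.3), $S$ is divergence free in each region. Its normal component $S_2\omega$ is continuous across the separating cones. At $\phi_1$ this holds because $Q\to b$ by (i), and at $\phi_1+d$ because $\cos(\pi/2)=0$. Therefore $\operatorname{div}S=0$ in $\mathbb R^n\setminus\{y=0\}$.

Finally, cutting off a test function in $\{|y|<r\}$ produces an error of order $r^{l-1}$, since $S$ is bounded. As $l\ge2$, it follows that $\operatorname{div}S=0$ in $\mathbb R^n$. ∎

## 3 Construction of singular solutions

We now produce solutions of (2.9) that satisfy (i) and (ii). We leave the facet under the unperturbed law, and change the law when $v$ reaches $\tau$.

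### 3.1 Leaving the facet

**Lemma 3.1.** *With $\chi\equiv1$, the system (2.9) has a solution on an interval $(\phi_*,\phi_1)$, with $\phi_*\ge0$, that satisfies (i), $w>0$ and $G=b+v^{p-1}$. If $\phi_*>0$, then $v\to\infty$ as $\phi\downarrow\phi_*$. The number*

$$\tau_0=\sup\{v(\phi)\mid \max\{\phi_*,\Phi\}<\phi<\phi_1\}\in(0,\infty]$$

*tends to $\infty$ as $l\to\infty$, for fixed $b,p,k$.*

*Proof.* **Step 1: local existence.** Take $s=v^{p-1}$ as the independent variable, put $G=b+s$, and write $1/z=sY$. With $p'=p/(p-1)$, equations (2.5) and (2.6) become

$$\frac{d\phi}{ds}=-A,\qquad s\frac{dY}{ds}+p'Y=B,$$

where

$$A=\frac1R\Big(\frac1{b+s}+\frac{m^2sY^2}{p-1}\Big),\qquad B=\big(1+m^2s^2Y^2-mm's^3Y^3\big)A-\frac{m^2s^2Y^3}{p-1},$$

and $R=(1-TsY)\big(H+(k-1)(1+T^2)sY\big)$.

Put $Y_0=1/(p'bH(\phi_1))$, which is positive by (2.4). For $s$ near $0$, $\phi$ near $\phi_1$ and $|Y-Y_0|\le Y_0/2$, the functions $A$ and $B$ are smooth in $(s,\phi,Y)$. Both equal $1/(bH(\phi))$ at $s=0$.

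Consider the continuous pairs $(\phi,Y)$ on $[0,s_0]$ with $|\phi-\phi_1|\le\sqrt{s_0}$ and $|Y-Y_0|\le Y_0/2$. Define a map on this set by

$$\tilde\phi(s)=\phi_1-\int_0^sA\big(r,\phi(r),Y(r)\big)\,dr,\qquad \tilde Y(s)=\int_0^1\theta^{p'-1}B\big(\theta s,\phi(\theta s),Y(\theta s)\big)\,d\theta .$$

For small $s_0$ it maps the set into itself. Since $\partial_YB=O(s_0)$, it is a contraction in the norm $\|\phi\|_\infty+\sqrt{s_0}\,\|Y\|_\infty$. The fixed point solves the equations for $s>0$. As $A>0$, it defines a solution of (2.9) to the left of $\phi_1$ that satisfies (i) and $w>0$.

**Step 2: continuation.** Continue this solution to a maximal interval $(\phi_*,\phi_1)$. As $\phi$ decreases, $v$ and $a$ increase, and $T<z\le v/a$. So the solution can cease to exist at some $\phi_*>0$ only if $v\to\infty$.

**Step 3: large $l$.** Now $\phi_1$, $T_1=\tan\phi_1$ and $m_1=m(\phi_1)$ do not depend on $l$. Choose $\delta\in(0,\phi_1-\Phi)$ with $m_1\delta<\pi/2$ and $m_1\cot(m_1\delta)\ge2T_1$.

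If $\phi_*\ge\phi_1-\delta$, then $\tau_0=\infty$. Otherwise, (2.5) and $v'<0$ give $z'\le z^2+m_1^2$. Since $z\to\infty$ at $\phi_1$, it follows that

$$z\ge m_1\cot\big(m_1(\phi_1-\phi)\big)\ge2T\quad\text{on }[\phi_1-\delta,\phi_1).$$

On this interval, (2.7) yields

$$-\frac{Q'}Q\ge H-\frac{l}{2T}\ge\frac{l-2}{2T_1}-(k-1)T_1=:c_l .$$

Hence $b+\tau_0^{p-1}\ge G(\phi_1-\delta)\ge Q(\phi_1-\delta)\ge b\exp(c_l\delta)$, and the last expression tends to $\infty$ with $l$. ∎

Fix $\tau\in(0,\tau_0)$. Let $\phi_2\in(\Phi,\phi_1)$ be the point where the solution of Lemma 3.1 satisfies $v=\tau$.

### 3.2 A profile with a second corner

We continue the solution below $\phi_2$ with $\chi=0$, so that $v\equiv\tau$. The inequality $\phi_2>\Phi$ is what keeps the stress bounded.

**Lemma 3.2.** *The continuation with $\chi=0$ exists on $(0,\phi_2]$. For every $\kappa<k-1$, it satisfies $0<w=O(\phi^\kappa)$ as $\phi\downarrow0$.*

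*Proof.* Here $\lambda=0$, so

$$w'=w(z+T+L),\qquad\text{equivalently}\qquad z'=z^2+m^2-\frac{mm'}z. \tag{3.1}$$

Thus $0<w\le w(\phi_2)$, and $w$ exists on $(0,\phi_2]$. The function $G$ is then obtained by integrating $G'/G=-R$.

Since $\phi_2>\Phi$, we can choose $\gamma$ with $1<\gamma^2<k-1$ and $\pi/(2\gamma)<\phi_2$. On $(0,\pi/(2\gamma))$ put $\bar z=\gamma\tan(\gamma\phi)$. Convexity of the tangent gives $\bar z\ge\gamma^2T$. By (2.1),

$$m^2-\frac{mm'}{\bar z}\ge k+(k-1)T^2-\frac{(k-1)(1+T^2)}{\gamma^2}\ge k-\frac{k-1}{\gamma^2}>\gamma^2 .$$

The last inequality is equivalent to $(\gamma^2-1)(k-1-\gamma^2)>0$.

Since $\bar z'=\bar z^2+\gamma^2$, the function $\bar z$ is a strict subsolution of the equation for $z$ in (3.1). If $z\ge\bar z$ at some point, then this inequality would persist for larger $\phi$, and $z$ would blow up before $\phi_2$. Hence $z<\bar z$.

Fix $c\in(\gamma^2,k-1)$. Near $0$ we now have $z\le cT$, and so

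$$(\log w)'\ge L\ge\frac{k-1}{c}\,(\log T)'. \tag{3.2}$$

Therefore $w=O(T^{(k-1)/c})$, and in particular $z/T\to1$. It follows that (3.2) holds near $0$ for every $c>1$, which proves the lemma. ∎

*Proof of Theorem 1.2(a).* Since $k\ge3$, Lemma 3.2 holds with some $\kappa>1$. From $z\ge T\ge\phi$ we get $H+L\le C/\phi$, and hence

$$0<R\le C\phi^{\kappa-2}.$$

This bound is integrable at $0$. So $G$ has a finite limit $G_0$ as $\phi\downarrow0$, and (ii) holds with $v_0=\tau$.

Put $K_0=G_0-b-\tau^{p-1}$, and let $h(\sigma)=K(\sigma-\tau)_+$ with $K\ge K_0$. On $(\phi_2,\phi_1)$ we have $v<\tau$ and $G=e'(v)$. On $(0,\phi_2]$ we have $v=\tau$ and

$$b+\tau^{p-1}\le G\le b+\tau^{p-1}+K,$$

so that $G\in\partial e(\tau)$. Proposition 2.2 now gives the solution.

A one-homogeneous map that is differentiable at $0$ is linear. Our map is non-zero and vanishes on an open cone, so it is not differentiable at $0$. The statement on $\tau_0$ is contained in Lemma 3.1. ∎

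### 3.3 A profile of class $C^{1,\beta}$

We replace $\chi=0$ by a small positive function that vanishes quadratically at $\phi=0$.

*Proof of Theorem 1.2(b).* Choose $\kappa\in(1,k-1)$ with $1-2/(\kappa+1)\ge\beta$, and then $c>1$ with $(k-1)/c>\kappa$. By Lemma 3.2, there is $\phi_3\in(0,\phi_2)$ at which the solution with $\chi=0$ satisfies $z<cT$.

For small $\varepsilon>0$, take a smooth function $\eta(\phi)\in[0,1]$ with $\eta=1$ for $\phi\ge\phi_2$ and $\eta=0$ for $\phi\le\phi_2-\varepsilon$. Put

$$\chi(\phi,G)=\eta(\phi)+(1-\eta(\phi))\,\frac{\varepsilon b\phi^2}{G}.$$

Solve (2.9) with this $\chi$, starting from the solution of Lemma 3.1 on $[\phi_2,\phi_1)$. Since $G\ge b$, we have $0<\chi\le1$ along the solution.

**Step 1: the interval $[\phi_3,\phi_2]$.** Take a compact neighbourhood of the trajectory with $\chi=0$. In it, the right-hand side of the new system differs from that of the old one by $O(1)$ on an interval of length $\varepsilon$, and by $O(\varepsilon)$ elsewhere. By Gronwall's inequality, for small $\varepsilon$ the new solution exists on $[\phi_3,\phi_2]$ and satisfies $z<cT$ at $\phi_3$.

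**Step 2: the interval $(0,\phi_3]$.** As long as $z\le cT$, the bounds $z\ge T\ge\phi$ and $v\ge\tau$ give

$$\lambda\le\Lambda=\frac{\varepsilon b\phi^2m^2}{(p-1)z^2v^{p-1}}\le C\varepsilon,\qquad \Big(1+\frac{z^2}{m^2}\Big)(H+L)\le\frac CT,$$

with $C$ independent of $\varepsilon$. If $\varepsilon$ is small, then (2.9) yields

$$(\log w)'\ge\frac{k-1}{c}(\log T)'-\frac{C\varepsilon}{T}\ge\kappa(\log T)'.$$

We fix such an $\varepsilon$. Then $w/T^\kappa$ is non-decreasing in $\phi$, and so is $w/T$, because $\kappa>1$. Hence the inequality $z<cT$ persists as $\phi$ decreases, and

$$w\le C\phi^\kappa,\qquad R\le C\phi^{\kappa-2}.$$

By (2.9), $G$ and $v$ stay bounded. So the solution exists on $(0,\phi_3]$ and satisfies (ii). Moreover $|v'|\le C\phi^\kappa$, and therefore

$$0<v_0-v(\phi)\le C\phi^{\kappa+1}. \tag{3.3}$$

**Step 3: the profile.** Since $\chi>0$, the function $v$ is a decreasing diffeomorphism from $(0,\phi_1)$ onto $(0,v_0)$. Define $h$ by $h(0)=0$ and

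$$h'(v(\phi))=G(\phi)-b-v(\phi)^{p-1}\quad(0<\phi<\phi_1),\qquad h'=G_0-b-v_0^{p-1}\ \text{ on }[v_0,\infty).$$

Then $h'$ is continuous, vanishes on $[0,\tau]$ and is smooth on $[0,v_0)$. By (2.8),

$$h''(v)=(p-1)v^{p-2}\Big(\frac1\chi-1\Big)\ge0,$$

so $h$ is convex. For $\phi\le\phi_3$, inequality (3.3) gives

$$h''(v)\le C\phi^{-2}\le C(v_0-v)^{-2/(\kappa+1)}.$$

Thus $h'$ is bounded and Hölder continuous with exponent $1-2/(\kappa+1)\ge\beta$. By construction $G=e'(v)$ on $(0,\phi_1)$, so Proposition 2.2 applies. Non-differentiability follows as in part (a). ∎

*Proof of Theorem 1.1.* Apply Theorem 1.2 with $(k,l)=(5,7)$ and $\beta=1/2<3/5$. For larger $n$ and $N$, let $u$ be independent of the additional variables and let its additional components vanish. Extend $S$ by zero entries. Since $E$ depends only on the norm, (1.3) still holds. ∎

The last construction has the singular set $\{0\}\times\mathbb R^{n-12}$.

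## 4 Continuous differentiability for profiles of class $C^{1,1}$

In this section we prove Theorem 1.3 by estimating smooth approximate solutions. The second derivatives of the approximating profiles need not be equicontinuous, so we cannot freeze coefficients. We use a blow-up argument instead. Its limit is a nonlinear system, but one that reduces to a scalar equation. The notation of Sections 2 and 3 is no longer in force.

We use the following known facts.

* **(F1)** Consider a scalar equation $\operatorname{div}(\mathcal C\nabla U)=0$ in $B_r$ with measurable uniformly elliptic coefficients. Its solutions satisfy interior Hölder estimates. Non-negative subsolutions satisfy $\sup_{B_{r/2}}U\le C(U)_{B_r}$, and non-negative supersolutions satisfy $(U)_{B_{r/2}}\le C\inf_{B_{r/4}}U$. Here $(\cdot)_B$ denotes the average over $B$. See [7, Chapter 8] and [8, Chapter 4].
* **(F2)** Let $e$ be smooth with $e''>0$, let $e(\sigma)-e(0)$ be a multiple of $\sigma^2$ near $0$, and let $e''$ be constant for large $\sigma$. Then local minimizers of $\int e(|Du|)\,dx$ in $W^{1,2}$ are smooth. This follows from Uhlenbeck's theorem [19], in the form given in [4], and Schauder theory.

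Fix $\delta>0$, $0<\gamma\le\Gamma$ and $M\ge4\delta$. Let $\mathcal E$ be the class of profiles as in (F2) that satisfy

$$\gamma\le e''(\sigma)\le\Gamma,\qquad \gamma\le e'(\sigma)/\sigma\le\Gamma\qquad\text{for }\sigma\ge\delta. \tag{4.1}$$

In Sections 4.1 and 4.2, constants depend only on $n,N,\delta,\gamma,\Gamma,M$.

### 4.1 A Campanato-type decay estimate

Let $\Psi(B)$ denote the average of $|Du-(Du)_B|^2$ over a ball $B$.

**Lemma 4.1.** *There are $\vartheta,\varepsilon_0\in(0,1/2)$ with the following property. Let $e\in\mathcal E$, and let $u$ be a smooth solution near $\overline{B_r}$. If $2\delta\le|(Du)_{B_r}|\le M$ and $\Psi(B_r)\le\varepsilon_0$, then $\Psi(B_{\vartheta r})\le\Psi(B_r)/4$.*

*Proof.* **Step 1: two bounds on the stress.** Put $S=DE$. For every matrix $\xi'$ we have

$$\langle S(\xi')-S(\xi)\mid\xi'-\xi\rangle\ge\tfrac{\gamma}{5}|\xi'-\xi|^2\quad\text{if }|\xi|\ge\tfrac32\delta, \tag{4.2}$$

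$$|S(\xi')-S(\xi)|\le C|\xi'-\xi|\quad\text{if }2\delta\le|\xi|\le M. \tag{4.3}$$

For (4.2), note that at least one fifth of the segment $[\xi,\xi']$ lies outside the ball of radius $\delta$, where $D^2E\ge\gamma$. For (4.3), use the bound $D^2E\le\Gamma$ when $|\xi'-\xi|\le\delta$. Otherwise, use $|S(\xi')|\le\Gamma\max\{|\xi'|,\delta\}$.

**Step 2: blow-up.** By scaling, let $r=1$. The number $\vartheta$ is fixed in Step 4. Suppose that the conclusion fails along a sequence $(e_j,u_j)$ with $\lambda_j^2=\Psi_j(B_1)\to0$. Put $\xi_j=(Du_j)_{B_1}$ and

$$w_j(x)=\frac{u_j(x)-(u_j)_{B_1}-\xi_jx}{\lambda_j},\qquad \mathcal A_j(\zeta)=\frac{S_j(\xi_j+\lambda_j\zeta)-S_j(\xi_j)}{\lambda_j}.$$

Then $\operatorname{div}\mathcal A_j(Dw_j)=0$. By (4.1), (4.3) and the Arzelà–Ascoli theorem, we may pass to a subsequence such that:

- $w_j\rightharpoonup w$ in $W^{1,2}(B_1)$ and $\mathcal A_j(Dw_j)\rightharpoonup\Sigma$ in $L^2(B_1)$;
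- $\xi_j/|\xi_j|\to Z$ and $e_j'(|\xi_j|)/|\xi_j|\to g\in[\gamma,\Gamma]$;
- the functions $s\mapsto\big(e_j'(|\xi_j|+\lambda_js)-e_j'(|\xi_j|)\big)/\lambda_j$ converge locally uniformly on $\mathbb R$ to some $F$, with $F(0)=0$ and $\gamma\le F'\le\Gamma$ a.e.

Expanding the modulus and the direction of $\xi_j+\lambda_j\zeta$, we find that $\mathcal A_j$ converges locally uniformly to

$$\mathcal A(\zeta)=g\big(\zeta-\langle Z\mid\zeta\rangle Z\big)+F\big(\langle Z\mid\zeta\rangle\big)Z .$$

This map is Lipschitz and strongly monotone.

**Step 3: strong convergence.** Let $0\le\eta\in C_c^1(B_1)$. Testing the equations with $\eta w_j$, and using $\operatorname{div}\Sigma=0$, we get

$$\int\eta\langle\mathcal A_j(Dw_j)\mid Dw_j\rangle\,dx\to\int\eta\langle\Sigma\mid Dw\rangle\,dx .$$

Let $\zeta$ be a bounded matrix field. For large $j$, (4.2) applies at $\xi=\xi_j+\lambda_j\zeta$. Hence

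$$\frac\gamma5\limsup_{j\to\infty}\int\eta|Dw_j-\zeta|^2\,dx\le\int\eta\langle\Sigma-\mathcal A(\zeta)\mid Dw-\zeta\rangle\,dx .$$

Letting $\zeta\to Dw$ in $L^2$ shows that $Dw_j\to Dw$ in $L^2_{\rm loc}$. Thus $\Sigma=\mathcal A(Dw)$, and $\operatorname{div}\mathcal A(Dw)=0$.

**Step 4: regularity of the limit.** Difference quotients give $w\in W^{2,2}_{\rm loc}$. With $\varphi=\langle Z\mid Dw\rangle$, the limit system reads

$$g\Delta w+\operatorname{div}\big((F(\varphi)-g\varphi)Z\big)=0. \tag{4.4}$$

Apply $\sum_\alpha Z^i_\alpha\partial_\alpha$ to the $i$-th equation and sum over $i$. This gives

$$\operatorname{div}\Big(\big[g(\mathrm{id}_n-Z^\top Z)+F'(\varphi)Z^\top Z\big]\nabla\varphi\Big)=0 .$$

Here we set $F'=\gamma$ where $F$ is not differentiable, which is harmless because $\nabla\varphi=0$ a.e. on the preimage of a null set. Since $|Z|=1$, we have $0\le Z^\top Z\le\mathrm{id}_n$, so the eigenvalues of the coefficient matrix lie in $[\gamma,\Gamma]$.

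By (F1), $\|\varphi\|_{C^\alpha(B_{3/4})}\le C$ for some $\alpha\in(0,1)$. Schauder estimates for the Laplacian in (4.4) then give $[Dw]_{C^\alpha(B_{1/2})}\le C_0$. The numbers $\alpha$ and $C_0$ depend only on $n,N,\gamma,\Gamma$.

Fix $\vartheta\in(0,1/2)$ with $C_0^2\vartheta^{2\alpha}<1/4$. By Step 3,

$$\limsup_{j\to\infty}\frac{\Psi_j(B_{\vartheta})}{\lambda_j^2}\le C_0^2\vartheta^{2\alpha}<\frac14,$$

which is a contradiction. ∎

### 4.2 An oscillation lemma

Let $u$ be a smooth solution with $e\in\mathcal E$, and put $v=|Du|$. Differentiate the system with respect to $x_\alpha$, multiply by $\partial_\alpha u$ and sum over $\alpha$. With $\mathcal C$ as in (1.4), this gives

$$\operatorname{div}(\mathcal C\nabla v^2)=2\sum_{\alpha}\langle D^2E(Du)D\partial_\alpha u\mid D\partial_\alpha u\rangle\ge2\gamma|D^2u|^2\,\mathbf 1_{\{v>\delta\}}.$$

Put $W=\max\{v^2,\delta^2\}$, and redefine $\mathcal C=\gamma\,\mathrm{id}_n$ on $\{v\le\delta\}$. Testing with a non-negative function times an increasing approximation of $\mathbf 1_{\{v>\delta\}}$, we obtain, in the weak sense,

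$$\operatorname{div}(\mathcal C\nabla W)\ge2\gamma|D^2u|^2\,\mathbf 1_{\{v>\delta\}},\qquad \gamma\,\mathrm{id}_n\le\mathcal C\le\Gamma\,\mathrm{id}_n. \tag{4.5}$$

**Lemma 4.2.** *There is $\kappa>0$ with the following property. If $e\in\mathcal E$ and $u$ is a smooth solution with $|Du|\le M$ in $B_r$, then $\operatorname{osc}_{B_{\kappa r}}Du\le8\delta$.*

*Proof.* Put $\mu=\sup_{B_r}v$. If $\mu<4\delta$, there is nothing to prove. For $\mu\ge4\delta$, we claim that for a small constant $\theta\in(0,\delta^2)$,

$$\text{either}\quad\sup_{B_{r/4}}v^2\le\mu^2-\theta\qquad\text{or}\quad\operatorname{osc}_{B_{r/8}}Du\le2\delta. \tag{4.6}$$

The lemma follows by applying (4.6) repeatedly, since the first case can occur at most $M^2/\theta$ times.

Suppose that the first case fails. The positive supersolution $U=\mu^2-W+\theta$ then has $\inf_{B_{r/4}}U\le2\theta$. By (F1), $(U)_{B_{r/2}}\le C\theta$.

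Test (4.5) with $\eta^2U^{-1/2}$, where $\eta$ is a cutoff function between $B_{r/4}$ and $B_{r/2}$. Young's inequality gives

$$\int\eta^2U^{-1/2}|D^2u|^2\,\mathbf 1_{\{v>\delta\}}\,dx\le C\int U^{1/2}|\nabla\eta|^2\,dx\le C\sqrt\theta\,r^{n-2}.$$

Since $U\le C$, the factor $U^{-1/2}$ on the left may be dropped.

Let $\mathcal T(\xi)=\min\{1,(|\xi|/\delta-1)_+\}\,\xi$. This map is Lipschitz, vanishes for $|\xi|\le\delta$, and is the identity for $|\xi|\ge2\delta$. On $\{v<2\delta\}$ we have $U\ge12\delta^2$. Hence

$$|\mathcal T(Du)-Du|^2\le CU,\qquad \mu-v\le CU .$$

Apply the Poincaré inequality to $\mathcal T(Du)$. With $\xi=(Du)_{B_{r/4}}$, we obtain

$$\Psi(B_{r/4})\le C\sqrt\theta,\qquad |\xi|\ge\mu-C\theta^{1/4}.$$

Fix $x\in B_{r/8}$, and let $B^i$ be the ball of radius $\vartheta^ir/8$ centred at $x$. Then $\Psi(B^0)\le C\sqrt\theta$ and $|(Du)_{B^0}-\xi|\le C\theta^{1/4}$. Also,

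$$|(Du)_{B^{i+1}}-(Du)_{B^i}|\le\vartheta^{-n/2}\Psi(B^i)^{1/2}.$$

For small $\theta$, Lemma 4.1 and induction therefore give, for all $i$,

$$\Psi(B^i)\le4^{-i}\Psi(B^0),\qquad |(Du)_{B^i}-\xi|\le C\theta^{1/4}.$$

The second inequality keeps $|(Du)_{B^i}|\ge2\delta$, so that Lemma 4.1 applies at each step.

Letting $i\to\infty$, we get $|Du(x)-\xi|\le C\theta^{1/4}\le\delta$. This is the second case of (4.6). ∎

### 4.3 Proof of Theorem 1.3

Fix a ball $B\Subset\Omega$, and redefine $e''=1$ beyond $\|Du\|_{L^\infty(B)}+1$. Then $u$ is still a weak solution in $B$. It is therefore the unique minimizer of $\int_BE(Dw)\,dx$ in $u+W_0^{1,2}(B;\mathbb R^N)$.

Let $G_j$ be the odd function that equals $e'$ on $[1/j,\infty)$ and is linear on $[-1/j,1/j]$. Let $e_j'$ be its convolution with an even mollifier of radius $1/(2j)$, and put $e_j(0)=e(0)$. These profiles have three properties.

- Each $e_j$ is as in (F2).
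- $e_j\to e$ uniformly on $[0,\infty)$.
- For each $\delta>0$, (4.1) holds for all $j\ge4/\delta$, with constants independent of $j$.

Let $u_j$ be the minimizer for $e_j$ in $u+W_0^{1,2}(B;\mathbb R^N)$. It is smooth by (F2), and the sequence $(u_j)$ is bounded in $W^{1,2}$. By lower semicontinuity and uniqueness, $u_j\rightharpoonup u$.

Let $B'\Subset B''\Subset B$ be balls. Apply (4.5) with $\delta=1$, together with the bound for subsolutions in (F1). This gives $|Du_j|\le M$ in $B''$ for all large $j$, with $M$ independent of $j$.

Now let $0<\delta\le M/4$. By Lemma 4.2 there is $r_\delta>0$ such that

$$\operatorname{osc}_{B_{r_\delta}(x)}Du_j\le8\delta\qquad\text{for all }x\in B'\text{ and all large }j.$$

This bound passes to the weak limit, as a bound on the essential oscillation of $Du$. Since $\delta$ is arbitrary, $Du$ has a continuous representative in $B'$. ∎
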